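# Primitive BCH codes with minimum distance far above the Bose distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li determined the minimum distance of the narrow-sense primitive BCH codes of length $n=q^m-1$ whose designed distance lies in an interval just below $(q-1)q^{m-1}$. We solve the same problem in the corresponding interval below $(q-\ell)q^{m-1}$, for every $\ell\ge2$ with $q>6\ell^2$. This interval contains exponentially many codes whose minimum distance $d$ exceeds their Bose distance $d_B$. The method also gives, for every $q\ge25$ and $m\ge3$, a code with $d-d_B>n/q^3$. The largest gaps previously known were of order $n^{1/3}$. The main tool is a point count of Stöhr–Voloch type that is uniform in $m$.

## 1. Introduction

Throughout, $q$ is a prime power, $m\ge3$, and
$$N=q^m,\qquad n=N-1,\qquad M=q^{m-1}.$$
Let $\mathcal C_\delta$ be the $q$-ary narrow-sense primitive BCH code of length $n$ and designed distance $\delta$. Write $d(\delta)$ for its minimum distance and $d_B(\delta)$ for its Bose distance, so that $d(\delta)\ge d_B(\delta)\ge\delta$.

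### Previous results

Li [Li] proved that $d(\delta)=\delta$ for
$$\delta=q^m-q^{m-1}-q^i-1,\qquad \tfrac{m-2}{2}\le i\le m-\lfloor m/3\rfloor-1 .$$
The binary case is due to Berlekamp [Be] and was extended by Kasami and Lin [KL]. Li also found the weight distributions for odd $q$, and Schmidt [Sc] treated all $q$. Ding [Di] showed that $d(\delta)=\delta$ for $\delta=(q-\ell)q^{m-1}-1$.

The strongest extension of Li's theorem that I know of is due to Zheng [Z2]. He allows all $(m-2)/2\le i\le m-2$. He also proves that $\delta=q^m-q^{m-1}-q^{m-1-a}-q^s-1$ satisfies $d_B=\delta$ and $d=\delta+q^s$ whenever
$$\lfloor m/(t+1)\rfloor\le a\le s<\lfloor (m-1)/t\rfloor\quad\text{for some }3\le t<m-1.$$
This sharpens the work of Zheng, Yang, Zhang, Yan and Xiong [ZY], who disproved the conjecture $d-d_B\le4$ recorded by Charpin [Ch]. Both papers obtain their lower bounds from Ax's divisibility theorem, and the gaps they find are smaller than $n^{1/3}$. Further families with $d=\delta$ are constructed in [Z1] and surveyed in [X].

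### New results

For $\ell\ge1$ put
$$\mathcal W_\ell=\{q^m-\ell q^{m-1}-1\}\cup\Big\{q^m-\ell q^{m-1}-\ell q^i-1:\ \tfrac{m-2}{2}\le i\le m-\lfloor m/3\rfloor-1\Big\}.$$

**Theorem 1.** *Let $m\ge6$, $\ell\ge2$ and $q>6\ell^2$. For every integer $\delta$ with $\min\mathcal W_\ell\le\delta\le\max\mathcal W_\ell$,*
$$d(\delta)=\min\{w\in\mathcal W_\ell:\ w\ge\delta\}.$$
*This range contains at least $\ell^{\lceil 2m/3\rceil}-1$ distinct codes with $d>d_B$.*

For $\ell=1$ the displayed formula is Li's theorem. In that case the range contains only about $m/6$ distinct codes, and the lower bound is the BCH bound. For $\ell\ge2$ the lower bound is the main difficulty.

Theorem 1 comes from a result that also applies well outside Li's range. For $2\le a\le m$ put
$$D_a=\sum_{j=0}^{\lfloor m/a\rfloor-1}q^{\,m-1-ja}.$$

**Theorem 2.** *Let $\ell\ge2$, $q>6\ell^2$ and $3\le a\le m$. If*
$$n-\ell(q^{m-1}+q^{m-a})<\delta\le n-\ell D_a,$$
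*then $d(\delta)\ge n-\ell D_a$. Equality holds if $a>m/3$ or $a\mid m$. In all other cases $d(\delta)<n-\ell D_a+2\ell q^{m-1-2a}$.*

**Corollary 3.** *Let $\ell\ge2$, $q>6\ell^2$ and $\delta=n-\ell D_3-(\ell-1)q^{m-3}$. Then $d_B(\delta)=\delta$ and*
$$d(\delta)-d_B(\delta)\ge(\ell-1)q^{m-3},$$
*with equality if $3\mid m$. In particular, for every $q\ge25$ and every $m\ge3$ there is a code with $d-d_B>n/q^3$.*

Thus, over a fixed alphabet, the gap can be linear in the length, which is the largest possible order of growth. Theorem 9 below also describes the minimum-weight words of all these codes. The hypothesis $q>6\ell^2$ cannot be weakened to $q\ge\ell^2$ (Section 6). The lower bounds proved here do not cover $q<25$.

The constructions, on the other hand, work over every alphabet.

**Theorem 4.** *For every prime power $q$, we have $d(\delta)=\delta$ in the following cases.*

1. *$\delta=q^r-\ell q^{r-1}-\ell q^{r-1-a}-1$, where $1\le\ell\le q/2$, $a\ge1$, and either $2a<r\le m$ or $2a=r=m$.*
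2. *$\delta=n-D_2$.*

The case $\ell=1$, $r=m$ of part 1 is the theorem of Li and Zheng. The case $q=2$ is in [KL], and the case $2a\mid m$ follows from [Z1, Theorem 6]. Part 2 was known for even $m$ (see [Z1, Theorem 6]), and for $q=2$ by Shany and Berman [SB].

## 2. Codewords as polynomials

Let $k=\overline{\mathbb F}_q$. Call $f\in k[x]$ **admissible** if $\deg f<N$ and $f(\mathbb F_N)\subseteq\mathbb F_q$. Let $Z(f)$ be the number of distinct zeros of $f$ in $\mathbb F_N$. For $0\le D<n$, let $z(D)$ be the maximum of $Z(f)$ over nonzero admissible $f$ of degree at most $D$. Clearly $z(D)\le D$.

The code $\mathcal C_\delta$ consists of the vectors $(c_\xi)_{\xi\in\mathbb F_N^*}$ over $\mathbb F_q$ with $\sum c_\xi\xi^j=0$ for $1\le j<\delta$. Write $c_\xi=f(\xi)$ with $\deg f<n$. For $1\le j\le n$, the coefficient of $x^{n-j}$ in $f$ is $-\sum c_\xi\xi^j$. In particular $f(0)\in\mathbb F_q$.

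So the codewords are the evaluations on $\mathbb F_N^*$ of the admissible polynomials of degree at most $n-\delta$. A translation of $x$ makes $f(0)\ne0$ for any nonzero such $f$. Hence
$$d(\delta)=n-z(n-\delta).\tag{1}$$

We use the standard fact that $d_B(\delta)=\delta$ when $\delta$ is the least element of its cyclotomic coset. Equivalently, the $m$-digit base-$q$ expansion of $n-\delta$ is at least as large as each of its cyclic shifts.

Let $\mathcal R=k[X_0,\dots,X_{m-1}]$, and define the $k$-algebra homomorphism
$$\kappa:\mathcal R\to k[x],\qquad X_j\mapsto x^{q^j}.$$
Call $F\in\mathcal R$ **reduced** if its degree in each variable is less than $q$. By uniqueness of base-$q$ expansions, $\kappa$ maps the reduced polynomials bijectively onto the polynomials of degree less than $N$. For reduced $F\ne0$,
$$\deg_{X_{m-1}}F=\lfloor(\deg\kappa F)/M\rfloor.$$

Let $\sigma$ be the ring automorphism of $\mathcal R$ that raises coefficients to the $q$-th power and sends $X_j$ to $X_{j+1}$, with indices modulo $m$. Then
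$$(\kappa\sigma F)(\xi)=(\kappa F)(\xi)^q\qquad(\xi\in\mathbb F_N).\tag{2}$$
So for reduced $F$, the polynomial $\kappa F$ is admissible if and only if $\sigma F=F$. A $\sigma$-invariant polynomial has the same degree in every variable. We call this its **partial degree**.

**Lemma 5.** *Let $2\le a\le m$. If $g$ is admissible and $\deg g<M+q^{m-a}$, then $\deg g\le D_a$.*

*Proof.* The set of exponents occurring in $g$ is closed under cyclic shifts of base-$q$ digits. Shift any nonzero digit of an exponent to the top position. The degree bound shows that this digit is $1$ and that the next $a-1$ digits are $0$. So an exponent has at most $\lfloor m/a\rfloor$ nonzero digits, all equal to $1$ and at least $a$ positions apart. It is therefore at most $D_a$. ∎

## 3. Proof of Theorem 4

**Part 1.** We use the following consequence of [Li, Propositions 4.6 and 5.2, and Lemma 3.6], taking $i=m-1-a$ there. It is also recorded in [Z2, Section 3].

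> For $1\le a\le m/2$ there is a quadratic form $Q:\mathbb F_N\to\mathbb F_q$ of rank $2a$ or $2a+1$ that is given by a polynomial of degree at most $M+q^{m-1-a}$.

Put $t=q^{m-1-a}$. We first find an admissible $g$ of degree at most $M+t$ that takes at least $\lfloor q/2\rfloor$ values exactly $M+t$ times each. The case division follows [Z2], and the counts for quadratic forms are standard [Li, Propositions 3.9 and 3.10].

- *Rank $2a$.* Either $Q$ takes each nonzero value $M+t$ times, or it has $M+(q-1)t$ zeros. By the degree bound, the second case forces $q=2$. In both cases take $g=Q$.
- *Rank $2a+1$, $q$ odd.* Here $Q$ takes $(q-1)/2$ values $M+t$ times each. Take $g=Q$.
- *Rank $2a+1$, $q$ even.* In suitable linear coordinates, $Q=\sum_{j=1}^a u_{2j-1}u_{2j}+u_{2a+1}^2$. Take $g=Q+u_{2a+1}$, noting that a linear form has degree at most $M$ as a polynomial in $x$. Each of the $q/2$ values $w^2+w$, with $w\in\mathbb F_q$, is taken $q^{m-2a-1}\big((q^a-1)q^a+2q^a\big)=M+t$ times.

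Let $c_1,\dots,c_\ell$ be distinct values of this kind.

We now use the down-conversion idea of Kasami and Lin [KL]. The function $g$ depends on at most $2a+1$ linear coordinates. So it is invariant under translation by some $\mathbb F_q$-subspace $S$ of dimension $m-r$, with $S=0$ if $r=m$. Since $\deg g<N$, this invariance is a polynomial identity.

For a subspace $S$, let $\Lambda_S=\prod_{s\in S}(x-s)$, which is an $\mathbb F_q$-linear polynomial. The invariance gives $g=g_1(\Lambda_S)$ for a polynomial $g_1$ with
$$\deg g_1\le b:=q^{r-1}+q^{r-1-a}.$$
The subspace $T=\Lambda_S(\mathbb F_N)$ has $q^r$ elements. On $T$, the polynomial $g_1$ has values in $\mathbb F_q$ and takes each $c_j$ exactly $b$ times.

The derivative $\Lambda_T'$ is a nonzero constant. Hence $\chi=-\Lambda_T'\cdot(x^N-x)/\Lambda_T$ is the indicator function of $T$ on $\mathbb F_N$. The nonzero polynomial $\chi\prod_j(g_1-c_j)$ is therefore admissible. It has degree at most $N-q^r+\ell b=n-\delta$, and it has exactly $n-\delta$ zeros. Now apply (1).

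**Part 2.** We use a $q$-ary version of the polynomials in [SB]. Write $x^I=\prod_{i\in I}x^{q^i}$. Let $K_j=\sum x^I$, summed over the subsets $I\subseteq\{0,\dots,j-1\}$ with no two consecutive elements. Then
$$K_0=1,\qquad K_1=1+x,\qquad K_j=K_{j-1}+x^{q^{j-1}}K_{j-2}.$$

Let $f=\sum x^I$, summed over the subsets of $\{0,\dots,m-1\}$ with no two cyclically consecutive elements. Then $\deg f=D_2$, and
$$f=K_{m-1}^q+xK_{m-3}^{q^2},\qquad f^q-f=(x^N-x)K_{m-3}^{q^2}.$$
In particular, $f$ is admissible.

A common root of $f$ and $K_{m-3}$ would be nonzero, since $f(0)=1$. It would be a root of $K_{m-1}$, and hence of $K_{m-2}$. Running the recurrence backwards would make it a root of $K_0$, which is impossible. So $f$ divides $x^N-x$, and $Z(f)=D_2$. Again apply (1). ∎

## 4. A point count that is uniform in $m$

In this section $H\in\mathcal R$ is irreducible and $\sigma$-invariant, with partial degree $e$. Every partial derivative of $H$ is nonzero. Indeed, if one vanished then all would, and $H$ would be a $p$-th power, where $p=\operatorname{char}k$.

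Put $\mathbf Y=(X_1,\dots,X_{m-2})$. We write $H(U,V)$ for $H(U,\mathbf Y,V)$, regarded as a polynomial in two variables over $k[\mathbf Y]$. Call a polynomial in two variables **bilinear** if it has degree at most one in each.

**Lemma 6.** *If $H(U,V)$ is a product of bilinear polynomials over an algebraically closed field containing $k(\mathbf Y)$, then $e=1$.*

*Proof.* Let $K=k(X_0,\dots,X_{m-1})$, with algebraic closure $\Omega$. Let $P_j(T)$ be the result of replacing $X_j$ by $T$ in $H$. By Gauss's lemma, $P_j$ is irreducible over $k(X_i:i\ne j)$, and hence over $K$. It is separable of degree $e$. Let $L_j\subset\Omega$ be its splitting field over $K$.

*Step 1: all the $L_j$ are equal.* Factorization into irreducibles is unchanged by an extension of algebraically closed fields. So over $\overline{k(\mathbf Y)}\subset\Omega$ we have $H(U,V)=\prod B_i(U,V)$, with each $B_i$ irreducible and bilinear.

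No $B_i$ depends on $U$ alone. Otherwise $H(c,V)=0$ for some $c$ algebraic over $k(\mathbf Y)$, and the minimal polynomial of $c$ would be a proper factor of $H$ in $k(\mathbf Y)[U,V]$. Likewise no $B_i$ depends on $V$ alone. So there are exactly $e$ factors.

The group $\operatorname{Aut}(\Omega/K)$ permutes the $B_i$ up to scalars. Sending $B_i$ to the root of $B_i(T,X_{m-1})$ is an equivariant bijection onto the roots of $P_0$. Sending $B_i$ to the root of $B_i(X_0,T)$ is an equivariant bijection onto the roots of $P_{m-1}$. The actions on these two sets of roots therefore have the same kernel, and $L_0=L_{m-1}$.

Extend $\sigma$ to an automorphism of $\Omega$. It maps $P_j$ to $P_{j+1}$, and hence $L_j$ to $L_{j+1}$. So all the $L_j$ equal one field $L$.

*Step 2: $L=K$.* Put $A_j=k(X_0,\dots,X_{j-1})$. We show by induction on $j$ that $A_j$ is algebraically closed in $L$. This is clear for $A_0=k$.

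Assume it for some $j<m$, and let $\theta\in L$ be algebraic over $A_j(X_j)$. Let $E$ be the splitting field of $P_j$ over $k(X_i:i\ne j)$. Then $L=L_j=E(X_j)$, and $X_j$ is transcendental over $E$. Write $\theta=\rho(X_j)$, where $\rho=\rho_1/\rho_2$ with $\rho_1,\rho_2\in E[T]$.

There is a nonzero $\Phi\in A_j[T,T']$ with $\Phi(T,\rho(T))=0$. For all but finitely many $c\in k$, we have $\rho_2(c)\neq0$ and $\Phi(c,T')\ne0$. For such $c$, the element $\rho(c)\in L$ is algebraic over $A_j$, so it lies in $A_j$.

Choose an $A_j$-linear map $\pi:E\to A_j$ such that $\pi\rho_2\neq0$, where $\pi$ acts on coefficients. Applying $\pi$ to $\rho_1(c)=\rho(c)\rho_2(c)$ gives $(\pi\rho_1)(c)=\rho(c)(\pi\rho_2)(c)$ for infinitely many $c$. Hence $\rho=\pi\rho_1/\pi\rho_2\in A_j(T)$, and $\theta\in A_{j+1}$.

Taking $j=m$ gives $L=K$. So the irreducible polynomial $P_0$ splits over $K$, and $e=1$. ∎

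**Proposition 7.** *If $e\ge2$ and $q>6e^2$, then $Z(\kappa H)<(e-\tfrac1{12})M$.*

The proof adapts the idea of Stöhr and Voloch [SV] of counting the points whose Frobenius image lies on an osculating curve. Here the osculating curves are bilinear, and the map $(x,y)\mapsto(y^q,x^M)$ takes the place of Frobenius.

*Proof.* *Step 1: the auxiliary polynomial.* Introduce new variables $U',V'$, and put $s=U'-U$ and $t=V'-V$. Expand
$$H(U',V')=\sum_{i,j}H_{ij}(U,V)\,s^it^j.$$
Define $\lambda=H_{10}s+H_{01}t$ and
$$W(U,V;U',V')=H_{10}H_{01}\lambda+\big(H_{10}H_{01}H_{11}-H_{01}^2H_{20}-H_{10}^2H_{02}\big)st .$$
Direct expansion gives
$$H_{10}H_{01}\big(H(U',V')-H(U,V)\big)\equiv W+(H_{01}H_{20}s+H_{10}H_{02}t)\lambda \pmod{(s,t)^3}.$$
Also $\lambda\equiv H(U',V')-H(U,V)$ modulo $(s,t)^2$. Therefore, in $k[\mathbf Y,U,V,U',V']$,
$$W\in\big(H(U,V),\,H(U',V')\big)+(s,t)^3.\tag{3}$$
The polynomial $W$ is bilinear in $(U',V')$. It has degree at most $3e-1$ in each of $U$ and $V$, and at most $3e$ in each variable of $\mathbf Y$.

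*Step 2: a plane curve.* Make the substitution
$$\mathbf Y=(x^q,\dots,x^{q^{m-2}}),\quad U=x,\quad V=y,\quad U'=y^q,\quad V'=x^M.\tag{4}$$
Let $G(x,y)$ and $W^*(x,y)$ be the images of $H(U,V)$ and $W$. Since $\sigma H=H$,
$$G(x,y)^q=H(y^q,x^q,\dots,x^{q^{m-1}}).$$
So $G^q$ is the image of $H(U',V')$, and (3) gives
$$W^*\in(G)+(y^q-x,\;x^M-y)^3.\tag{5}$$
Put $\Delta=e(M-1)/(q-1)$. Then
$$\deg_xG\le\Delta,\qquad \deg_xW^*\le M+3\Delta,\qquad \deg_yW^*\le q+3e-1.\tag{6}$$

Let $u\in k[U,\mathbf Y]$ be the coefficient of $V^e$ in $H(U,V)$. Both $u$ and the resultant $\operatorname{Res}_V(H,H_{01})$, formed with degrees $e$ and $e-1$, are nonzero. Their degree in each variable is at most $e(2e-1)<q$, so they remain nonzero under (4). Hence $\deg_yG=e$, and $G$ has $e$ distinct roots $y_1,\dots,y_e$ in $\overline{k(x)}$.

*Step 3: $W^*(x,y_i)\ne0$ for some $i$.* Suppose instead that $W^*(x,y_i)=0$ for all $i$. Form the resultant with degrees $e$ and $3e-1$:
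$$R=\operatorname{Res}_V\big(H(U,V),W\big)=u^{3e-1}\prod_{i=1}^eW(U,v_i;U',V').\tag{7}$$
Here $v_1,\dots,v_e\in\overline{k(U,\mathbf Y)}$ are the roots of $H(U,V)$ in $V$.

Each factor in (7) is nonzero. Indeed, its coefficient of $s$ is $(H_{10}^2H_{01})(U,v_i)$, and the irreducible polynomial $H$ divides neither $H_{10}$ nor $H_{01}$.

By the Sylvester determinant, $R$ has degree at most $e$ in each of $U'$ and $V'$. In $U$ and in each variable of $\mathbf Y$, its degree is at most
$$(3e-1)e+e\cdot3e=6e^2-e.$$

Let $b$ and $R_e$ be the coefficients of $(U')^e$ in $H(U',V')$ and in $R$, respectively. Note that $0\ne b\in k[\mathbf Y,V']$. Put
$$\Theta=bR-R_e\,H(U',V').$$
Then $\deg_{U'}\Theta<e$. The coefficients of $\Theta$, as a polynomial in $U'$, lie in $k[U,\mathbf Y,V']$ and have degree at most $6e^2<q$ in each variable.

Now substitute $(U,\mathbf Y,V')=(x,x^q,\dots,x^{q^{m-1}})$, leaving $U'$ free. The image of $H(U',V')$ vanishes at $U'=y_i^q$, because $G(x,y_i)^q=0$. The image of $R$ is a multiple of $\prod_jW(x,y_j;U',x^M)$, so by our supposition it also vanishes at $U'=y_i^q$.

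Thus the image of $\Theta$ has $e$ distinct roots and degree less than $e$, so it is zero. On the coefficients of $\Theta$ this substitution is the map $\kappa$, which is injective on reduced polynomials. Hence $\Theta=0$.

It follows that $H(U',V')$ divides $bR$. By (7), and since $b$ does not involve $U'$, the nonzero polynomial $bR$ is a product of bilinear polynomials in $(U',V')$ over $\overline{k(U,\mathbf Y)}$. By unique factorization, so is $H(U',V')$. This contradicts Lemma 6, since $e\ge2$.

*Step 4: counting.* By Step 3 we can write $G=G_1G_2$ in $k[x,y]$, where $G_1$ is irreducible, has positive degree in $y$, and does not divide $W^*$. Put $d_j=\deg_xG_j$ and $e_j=\deg_yG_j$. Then
$$d_1+d_2\le\Delta,\qquad e_1+e_2=e,\qquad e_1\ge1.$$

Each zero $\xi\in\mathbb F_N$ of $\kappa H$ gives a point $P=(\xi,\xi^M)$ at which $G$, $y^q-x$ and $x^M-y$ all vanish. Let $Z_j$ be the number of these points on $G_j=0$.

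Suppose such a point $P$ lies on $G_1=0$, and let $(\mathcal O,\mathfrak m)$ be the local ring of the plane at $P$. By (5), the intersection multiplicity of $G_1$ and $W^*$ at $P$ is at least
$$\dim_k\mathcal O/\big((G_1)+\mathfrak m^3\big)\ge3.$$
Bézout's theorem on $\mathbb P^1\times\mathbb P^1$ and (6) now give
$$3Z_1\le e_1(M+3\Delta)+d_1(q+3e-1).$$

Since $d_2<M$ and $e_2<q$, both $G_2(x,x^M)$ and $G_2(y^q,y)$ are nonzero polynomials. Each of our points is determined by either of its coordinates. So $Z_2\le d_2+e_2M$ and $Z_2\le qd_2+e_2$. Adding twice the first bound to the second gives
$$3Z_2\le2e_2M+(q+2)d_2+e_2.$$

Combining these estimates,
$$3Z(\kappa H)\le(2e-e_1)M+3e_1\Delta+(q+3e-1)\Delta+e-e_1 .$$
Since $3\Delta<M$, the right side is largest when $e_1=1$. Using $(q-1)\Delta=e(M-1)$, we obtain
$$3Z(\kappa H)\le(3e-1)M+3(e+1)\Delta-1.$$
Finally, $q-1\ge6e^2$ and $e\ge2$ give $(e+1)\Delta<\frac{e+1}{6e}M\le M/4$. Hence $Z(\kappa H)<(e-\frac13+\frac14)M$. ∎

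## 5. The structure of low-weight codewords

**Lemma 8.** *Let $g,h$ be admissible of degree less than $M+q^{m-2}$, with $1,g,h$ linearly independent over $\mathbb F_q$. Let $A,B\subseteq\mathbb F_N$ be their zero sets. Then*
$$|A\cup B|<2M\qquad\text{and}\qquad|A\setminus B|<M.$$

*Proof.* Put $\varepsilon=M/(q^2-1)$. By Lemma 5, every nontrivial $\mathbb F_q$-linear combination of $g$ and $h$ has degree at most $D_2<M+\varepsilon$. Such a combination is nonconstant, so each of its $q$ fibres has fewer than $M+\varepsilon$ points. Consequently each fibre has more than $M-(q-1)\varepsilon$ points.

Write $|A|=M+\alpha$, $|B|=M+\beta$ and $I=|A\cap B|$. Consider the $q+1$ polynomials $g$, $h$ and $g+ch$, for $c\in\mathbb F_q^*$. All of them vanish on $A\cap B$, and exactly one vanishes at each other point of $\mathbb F_N$. Hence
$$qM+qI>(q+1)M+\alpha+\beta-(q-1)^2\varepsilon .$$
Since $M=(q^2-1)\varepsilon$, this says
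$$qI>2(q-1)\varepsilon+\alpha+\beta.$$

From $\alpha,\beta<\varepsilon$ we get $I>\alpha+\beta$, which is the first claim. From $\beta>-(q-1)\varepsilon$ we get $qI>(q-1)\varepsilon+\alpha>q\alpha$, which is the second. ∎

**Theorem 9.** *Let $\ell\ge2$ and $q>6\ell^2$. Let $f\neq0$ be admissible, with*
$$\deg f<\ell M+q^{m-2}\qquad\text{and}\qquad Z(f)\ge\ell M.$$
*Then $f=c\prod_{j=1}^{\ell}(g-c_j)$ for some admissible $g$ and some $c,c_1,\dots,c_\ell\in\mathbb F_q$.*

*Proof.* Write $f=\kappa F$ with $F$ reduced and $\sigma$-invariant. Since $\ell M\le\deg f<(\ell+1)M$, the partial degree of $F$ is $\ell$.

The automorphism $\sigma$ permutes the irreducible factors of $F$ up to scalars, and it preserves their multiplicities. So $F=c_0\prod_\nu H_\nu$, where each $H_\nu$ is the product of the factors in one orbit, and repetitions are allowed.

If $\sigma H_\nu=\gamma H_\nu$, multiply $H_\nu$ by a scalar $\mu\in k$ with $\mu^{q-1}\gamma=1$. We may thus assume that every $H_\nu$ is $\sigma$-invariant, and then $c_0\in\mathbb F_q$.

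Let $e_\nu\ge1$ be the partial degree of $H_\nu$, and let $h_\nu=\kappa H_\nu$. Then $\sum e_\nu=\ell$, each $h_\nu$ is admissible, and $\deg h_\nu\ge e_\nu M$. The numbers $\deg h_\nu-Z(h_\nu)$ are nonnegative, and their sum is at most $\deg f-Z(f)$. So for every $\nu$,
$$\deg h_\nu-Z(h_\nu)<q^{m-2}<M/12.\tag{8}$$

Suppose the orbit defining $H_\nu$ has at least two members. By (2), their images under $\kappa$ all have the same zeros in $\mathbb F_N$. Then $Z(h_\nu)\le\frac12\deg h_\nu$, contradicting (8). So each $H_\nu$ is irreducible. Proposition 7 and (8) now force $e_\nu=1$. Therefore
$$f=c_0h_1\cdots h_\ell,\qquad M\le\deg h_\nu<M+q^{m-2}.$$

Call two of the $h_\nu$ equivalent if one has the form $\alpha h+\beta$, where $h$ is the other, $\alpha\in\mathbb F_q^*$ and $\beta\in\mathbb F_q$. Suppose two of them, say $h_1$ and $h_2$, are inequivalent. By Lemma 8, together they have fewer than $2M$ zeros. Every other $h_\nu$ is inequivalent to at least one of them, so by Lemma 8 it contributes fewer than $M$ further zeros. This gives $Z(f)<\ell M$, a contradiction.

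So all the $h_\nu$ are equivalent to $g=h_1$, as required. ∎

## 6. Proofs of the main results

**Proof of Theorem 2.** Put $D=n-\delta$, so that
$$\ell D_a\le D<\ell(M+q^{m-a}).\tag{9}$$
Since $a\ge3$ and $\ell<q$, we have $D<\ell M+q^{m-2}$. For distinct $c_1,\dots,c_\ell\in\mathbb F_q$, the polynomial $\prod_j(\operatorname{Tr}_{\mathbb F_N/\mathbb F_q}(x)-c_j)$ shows that $z(D)\ge\ell M$.

Theorem 9 therefore applies to a polynomial $f$ attaining $z(D)$. It gives $\deg f=\ell\deg g$ with $g$ admissible. By (9), $\deg g<M+q^{m-a}$, so Lemma 5 gives $\deg g\le D_a$. Hence $z(D)\le\deg f\le\ell D_a$. By (1), this is the stated lower bound on $d(\delta)$.

It remains to bound $z(D)$ from below.

- If $a>m/2$, then $D_a=M$, and we have already shown that $z(D)\ge\ell M$.
- If $a\le m/2$, Theorem 4(1) with $r=m$ gives $z(D)\ge\ell(M+q^{m-1-a})$. This equals $\ell D_a$ when $a>m/3$. Otherwise it exceeds $\ell D_a-2\ell q^{m-1-2a}$.
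- If $a\mid m$, put $v=n/(q^a-1)$ and $g=\sum_{j=0}^{a-1}x^{vq^j}$. This is the norm to $\mathbb F_{q^a}$ followed by the trace to $\mathbb F_q$. It has degree $q^{a-1}v=D_a$ and takes each nonzero value $D_a$ times. The product $\prod_j(g-c_j)$ over $\ell$ distinct nonzero values gives $z(D)\ge\ell D_a$. ∎

**Proof of Theorem 1.** Put $i_1=m-\lfloor m/3\rfloor-1$ and $D=n-\delta$, so that $\ell M\le D\le\ell(M+q^{i_1})$. The right endpoint is covered by Theorem 4(1), with $r=m$ and $a=\lfloor m/3\rfloor$.

The rest of the range is partitioned by the intervals (9) with $\lfloor m/3\rfloor+1\le a\le\lfloor m/2\rfloor+1$. All these $a$ satisfy $a\ge3$ and $a>m/3$. The corresponding numbers $n-\ell D_a$ are exactly the remaining elements of $\mathcal W_\ell$. So the formula follows from Theorem 2.

For the last assertion, take
$$D=\ell M+\sum_{j=0}^{i_1}b_jq^j,\qquad 0\le b_j<\ell,$$
with the $b_j$ not all zero. The top digit of $D$ is larger than every other digit, so $\delta=n-D$ is a Bose distance. These $\ell^{\lceil2m/3\rceil}-1$ values of $\delta$ therefore give distinct codes. They lie in the stated range and none belongs to $\mathcal W_\ell$, so each code has $d>d_B$. ∎

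**Proof of Corollary 3.** Let $D=n-\delta=\ell D_3+(\ell-1)q^{m-3}$. Read from the top, its digits are the block $(\ell,0,\ell-1)$, then $\lfloor m/3\rfloor-1$ blocks $(\ell,0,0)$, and then $m\bmod3$ zeros. No cyclic shift is larger, so $d_B(\delta)=\delta$. Also $D$ satisfies (9) with $a=3$, so Theorem 2 applies. For the last assertion take $\ell=2$. ∎

**The hypothesis on $q$.** Let $\ell$ be a prime power, $q=\ell^2$ and $m\ge5$. Apply Theorem 4(1) to the extension $\mathbb F_N/\mathbb F_\ell$ of degree $2m$, with $r=2m$, $a=5$ and multiplier $1$. It gives an $\mathbb F_\ell$-valued polynomial whose degree and number of zeros both equal
$$D=\ell^{2m-1}+\ell^{2m-6}=\ell M+q^{m-3}.$$
This polynomial is admissible over $\mathbb F_q$, so $z(D)=D>\ell D_3$. Yet $D$ satisfies (9) with $a=3$. Thus Theorem 2 fails for $q=\ell^2$. Among hypotheses of the form $q>C\ell^\gamma$ valid for all prime powers, the exponent $\gamma=2$ is therefore optimal.
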